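\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\MS}{\mathit{MString}}
\newcommand{\BS}{\mathit{BString}}
\newcommand{\MUs}{MU\langle6\rangle}
\newcommand{\BUs}{BU\langle6\rangle}
\newcommand{\Om}{\Omega^{\mathit{String}}_*}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\title{Products in string cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

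\begin{document}

\begin{abstract}
We determine the string cobordism ring up to uniform $F$-isomorphism at every prime: it is the ring of invariants of formal group laws equipped with a real cubical structure. It follows that string genera with values in an algebraically closed field correspond bijectively to strict isomorphism classes of such pairs. The main step is a calculation of the ring $MU_*(\MS)$ in all degrees, including its $2$-torsion. This extends the theorem of Ando, Hopkins and Strickland from $\MUs$ to $\MS$.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

\subsection{String cobordism}
A string structure on a manifold is a lift of its stable normal bundle to the $7$-connected cover $\BS$ of $BO$. The resulting cobordism ring $\Om=\pi_*\MS$ comes next after the unoriented, oriented and spin cobordism rings, and it is the domain of the Witten genus. How much is known about it depends on the prime.
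\begin{description}
\item[At $p\geq5$] The spectrum $\MS$ is a wedge of suspensions of $BP$. Hovey \cite{Ho} studied its homotopy ring, which is not polynomial.
\item[At $3$] Hovey and Ravenel \cite{HR} showed that the torsion has exponent $3$.
\item[At $2$] The cohomology is extended from the subalgebra $A(2)$ of the Steenrod algebra \cite{BM,Pe}, and the groups have been calculated in a range \cite{Gi,GM}. The expected analogue of the Anderson--Brown--Peterson splitting \cite{ABP} has not been established.
\end{description}

Abdallah and Salch \cite{AS} determined the mod $2$ spin$^c$-cobordism ring up to uniform $F$-isomorphism, and so found its prime spectrum. Recall that a map of $\F_p$-algebras is a \emph{uniform $F$-isomorphism} \cite{Q2} if there is a power $q$ of $p$ such that $x^q=0$ for all $x$ in the kernel, and $y^q$ is in the image for all $y$ in the target. Their proof rests on the Anderson--Brown--Peterson splitting. They also point out that the formal group law of spin$^c$-cobordism has been little used.

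Here we solve the corresponding problem for string cobordism, with formal group laws taking the place of a splitting. The answer resembles Quillen's identification of $MU_*$ with the Lazard ring \cite{Q1}.

\subsection{Real cubical structures}
Let $F$ be a formal group law over a commutative ring $S$, with inverse $\iota(x)$. Put $\epsilon(x)=-\iota(x)/x$. For $g\in1+xS[[x]]$, put
\[
\delta g(x,y,z)=\frac{g(x+_Fy)\,g(x+_Fz)\,g(y+_Fz)}{g(x)\,g(y)\,g(z)\,g(x+_Fy+_Fz)}.
\]

\begin{definition}
A \emph{cubical structure} on $F$ is a symmetric series $f\in S[[x,y,z]]$ with $f(0,y,z)=1$ and
\[
f(w+_Fx,y,z)\,f(w,x,z)=f(w,x+_Fy,z)\,f(x,y,z).
\]
It is \emph{real} if
\begin{equation}\label{real}
f\bigl(x,y,\iota(x+_Fy)\bigr)=\frac{\epsilon(x+_Fy)}{\epsilon(x)\epsilon(y)}.
\end{equation}
A strict isomorphism $\phi(x)=xg(x)$ from $F$ to $F'$ carries $f$ to the cubical structure $f'$ defined by $f'(\phi x,\phi y,\phi z)=f(x,y,z)/\delta g(x,y,z)$.
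\end{definition}

These are coordinate forms of the cubical structures and $\Sigma$-structures of Breen \cite{Br}, on the ideal sheaf of the origin. If $\chi(x)=g(\iota x)/g(x)$, then
\begin{equation}\label{chi}
\delta g\bigl(x,y,\iota(x+_Fy)\bigr)=\frac{\chi(x)\chi(y)}{\chi(x+_Fy)}.
\end{equation}
Since $\epsilon_{F'}(\phi x)=\epsilon(x)\chi(x)$, strict isomorphisms preserve reality.

Let $R$ be the ring carrying the universal formal group law with a real cubical structure. It is generated over $MU_*$ by the coefficients of $f$, subject to the identities above, and the coefficient of $x^iy^jz^k$ has degree $2(i+j+k)$. Let $\Lambda\subseteq R$ be the subring of elements invariant under strict isomorphisms.

\subsection{The complex bordism ring of $\MS$}
Ando, Hopkins and Strickland \cite{AHS} proved that $MU_*(\MUs)$ carries the universal cubical structure. The connection between $\MS$ and real cubical structures is due to Hopkins \cite{Hop}, who discussed it with $2$ inverted and $K(n)$-locally for $n\leq2$. Kitchloo and Laures \cite{KL} used real structures to describe the $K(1)$- and $K(2)$-homology of $BSO$ and $B\mathit{Spin}$, and Kitchloo, Laures and Wilson \cite{KLW} calculated the Morava $K$-theory of $\BS$. In the introduction to \cite{La}, Laures raises the problem of describing $E_*\BS$ by real cubical structures for complex oriented $E$.

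Our first theorem is integral. Let $I\subset MU_*$ be the ideal generated by the coefficients of the $2$-series.

\begin{mainthm}[Theorems \ref{BPthm} and \ref{MUthm}]\label{A}
There is a natural injective ring map $R\to MU_*(\MS)$, which becomes an isomorphism on inverting $2$. Moreover:
\begin{enumerate}
\item Every element of $MU_*(\MS)$ is the sum of an element of $R$ and a torsion element.
\item The torsion is killed by $I$ and is detected in mod $2$ homology.
\item The ring $MU_*(\MS)$ is reduced, and the square of each of its elements lies in $R$.
\end{enumerate}
\end{mainthm}

Theorem \ref{BPthm} also identifies the torsion as an explicit subspace of a polynomial ring, which determines all products. It gives generators and relations for the $I$-adic associated graded ring of $R$ as well.

\begin{maincor}[Corollary \ref{landweber}]
Let $E$ be a Landweber exact ring spectrum with $IE_*=E_*$. Then $E_*\MS$ represents real cubical structures on the formal group law of $E$. If there is a ring map $\MS\to E$, then $E_*\BS$ represents the cubical structures with $f(x,y,\iota(x+_Fy))=1$.
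\end{maincor}

This answers Laures' question for $TMF_1(3)$ and for the other string oriented Landweber exact elliptic theories, with no completion.

\subsection{Determination of the string cobordism ring up to inseparable isogeny}
Let $\Lambda'$ be the ring of comodule primitives in $MU_*(\MS)$. Theorem \ref{A} and the Hurewicz map give graded ring maps
\begin{equation}\label{zigzag}
\Om\longrightarrow\Lambda'\longleftarrow\Lambda .
\end{equation}

\begin{mainthm}[Theorem \ref{fiso}]\label{C}
For every prime $p$, both maps in \eqref{zigzag} are uniform $F$-isomorphisms modulo $p$. Both are isomorphisms after inverting $6$. Thus the mod $p$ string cobordism ring is uniformly $F$-isomorphic to $\Lambda/p$.
\end{mainthm}

\begin{maincor}[Corollary \ref{genera}]
The spaces $\Spec\Om$ and $\Spec\Lambda$ are homeomorphic. If $k$ is an algebraically closed field, then ring homomorphisms $\Om\to k$ correspond bijectively to strict isomorphism classes of formal group laws over $k$ with a real cubical structure.
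\end{maincor}

\begin{remark}
As with the $F$-isomorphism theorem of \cite{AS}, Theorem \ref{C} does not give the cobordism ring up to isomorphism. It does not calculate the additive structure at $2$, and we do not estimate the exponent $q$ at $2$ or $3$.
\end{remark}

The proof of Theorem \ref{A} compares two calculations. In Section \ref{ext} we show that, in positive filtration, the Adams $E_2$-term of $BP\wedge\MS$ is defined by relations that are linear in $v_0,v_1,\dots$. In Section \ref{ring} we obtain the same relations by expanding \eqref{real} to first order at the additive formal group law. Section \ref{descent} descends from complex bordism to homotopy.

\subsection{Conventions}
\begin{itemize}
\item Homology has coefficients in $\F_2$ unless we say otherwise.
\item We write $\alpha(n)$ for the number of ones in the binary expansion of $n$, and $d_j=2^{j+1}-1$ for the degree of the Milnor primitive $Q_j$.
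\item In Sections \ref{prelim}--\ref{ring}, $BP$ is $2$-local, the $v_j$ are Araki's generators, and $v_0=2$. We also write $I$ for $(v_0,v_1,\dots)\subset BP_*$.
\item The spectrum of a graded-commutative ring is that of its quotient by the nilradical.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Review of the homology of $\MS$ and $\MUs$}
Write $H_*MO=\F_2[b_1,b_2,\dots]$, with the usual generators coming from $MO(1)$, and put $b(x)=1+\sum b_ix^i$. The operation $Q_j$ is a derivation, and its action on $H_*\mathbb RP^\infty$ gives $Q_j(xb(x))=x^{d_j+1}(xb(x))'$. Define $p_n$ and $y_n$ by
\[
p(x)=\sum_{n\geq0}p_nx^n=1+\frac{xb'(x)}{b(x)},\qquad b(x)=\prod_{n\geq1}\mathrm{AH}(y_nx^n),
\]
where $\mathrm{AH}(t)=\exp\bigl(\sum t^{2^i}/2^i\bigr)$ is the Artin--Hasse series. Set $p_n=0$ for $n<0$. The $y_n$ are polynomial generators of $H_*MO$. Logarithmic differentiation gives $p_{2^im}=y_m^{2^i}$ for odd $m$. It also gives $Q_jb(x)/b(x)=x^{d_j}p(x)$, that is,
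\begin{equation}\label{Qy}
Q_jy_n=p_{n-d_j}+\sum_{i\geq1,\ 2^i\mid n}y_{n/2^i}^{\,2^i-1}\,Q_jy_{n/2^i}.
\end{equation}
In particular $Q_jy_m=p_{m-d_j}$ for odd $m$. The map $H_*MU\to H_*MO$ is injective, and sends the usual generators to the $b_i^2$.

\begin{theorem}[Stong \cite{St}]\label{stong}
Put $c(n)=\max(0,4-\alpha(n))$. The ring $H_*\MS$ maps isomorphically onto
\[
M=\F_2\bigl[y_n^{2^{c(n)}}:n\geq1\bigr]\subset H_*MO,
\]
and the image of $H_*\MUs$ in it is
\[
A=\F_2\bigl[y_n^{2^{\max(1,c(n))}}:n\geq1\bigr].
\]
\end{theorem}

The generators of $M$ lie in the degrees $n$ with $\alpha(n-1)\geq3$. Those of $A$ lie in the degrees $2n$ with $\alpha(n-1)\geq2$, one in each such degree.

Stong's theorem is stated in cohomology (see also \cite{Si}), and it gives the injectivity and these two Poincar\'e series. To deduce the form above, apply the Thom isomorphism. For odd $m$ the sequence $(y_m,y_{2m},\dots)$ has the Witt vector coproduct, so $M$ and $A$ are Hopf subalgebras of $H_*BO$. Such a subalgebra is determined by its Poincar\'e series, because the Dieudonn\'e module of $H_*BO$ is cyclic in each degree \cite{Sc}. Compare \cite{Ba}.

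\subsection{Review of cubical structures}
The virtual bundle $V=(1-L_1)(1-L_2)(1-L_3)$ on $(\mathbb CP^\infty)^3$ lifts to $\BUs$. It therefore has two Thom classes in $MU\wedge\MUs$, one from each factor. Let $f$ be the class from $\MUs$ divided by the class from $MU$.

\begin{theorem}[\cite{AHS}]\label{ahs}
The ring $C=MU_*(\MUs)$ is free over $MU_*$ on generators of even degree, and $f$ is the universal cubical structure.
\end{theorem}

Replacing a complex orientation $x$ by $xg(x)$ multiplies the Thom class of $V$ by $\delta g$. Hence the $MU_*MU$-coaction on $C$ is the action of strict isomorphisms defined in the introduction. For the same reason $f$ has the form $\delta g$ over $MU_*MU$. The map $C\to MU_*MU$ is injective, since it is so rationally.

An \emph{additive cocycle} is a symmetric polynomial $\varphi(x,y,z)$, divisible by $xyz$, such that
\[
\varphi(w+x,y,z)+\varphi(w,x,z)=\varphi(w,x+y,z)+\varphi(x,y,z).
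\]

\begin{theorem}[\cite{AHS}; {\cite[Theorems 1.1 and 1.2]{HLP}}]\label{cocycles}
Consider homogeneous additive cocycles of degree $n$ over $\F_2$. If $\alpha(n)\geq3$, they are spanned by
\[
x^n+y^n+z^n+(x+y)^n+(x+z)^n+(y+z)^n+(x+y+z)^n .
\]
If $\alpha(n)\leq2$, a basis consists of the monomial symmetric polynomials of degree $n$ whose three exponents are powers of $2$.
\end{theorem}

\subsection{The map from $\MUs$ to $\MS$}

\begin{lemma}\label{factor}
The map $C\to MU_*(\MS)$ factors through the quotient $R$ of $C$.
\end{lemma}

\begin{proof}
Restricting $V$ to $(\mathbb CP^\infty)^2$ by setting $L_3=\overline{L_1L_2}$ gives
\[
(L_1L_2-\overline{L_1L_2})-(L_1-\overline L_1)-(L_2-\overline L_2).
\]
Complex conjugation trivializes the underlying real bundle. The groups $H^1(-;\F_2)$ and $H^3(-;\Z)$ of $(\mathbb CP^\infty)^2$ vanish, so a string structure on the trivial bundle is determined by its orientation. In this trivialization the $\MS$ Thom class is therefore $\pm1$.

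The $MU$ Thom class of $L-\overline L$ is $x/\iota(x)=-1/\epsilon(x)$, as one sees from Euler classes. So the quotient of the two Thom classes is $\pm\epsilon(x+_Fy)/(\epsilon(x)\epsilon(y))$. Its constant term is $1$, and \eqref{real} follows.
\end{proof}

\section{The Adams $E_2$-term for $BP\wedge\MS$}\label{ext}

Let $\cO$ be the set of odd integers $m>0$ with $\alpha(m)\geq4$. For $m\in\cO$ put
\begin{equation}\label{rm}
r_m=\sum_{j\geq0}v_jQ_jy_m=\sum_{j\geq0}v_j\,p_{m-d_j}\ \in A[v_0,v_1,\dots].
\end{equation}
The coefficients lie in $A$ because they lie in $M$ and are squares in $H_*MO$. In this section $v_j$ is a polynomial variable over $\F_2$ of internal degree $d_j$, and a superscript $s$ denotes the part of polynomial degree $s$ in the $v_j$.

\subsection{Margolis homology}
Following \cite{BM,Pe}, let $N$ be the quotient of $M$ by those generators whose index has the form $2^k-1$. For $j\leq2$ and $k\geq4$ we have $Q_jy_{2^k-1}=y_{2^{k-j-1}-1}^{2^{j+1}}$, and the generators with $k\leq3$ are squares. So $Q_0,Q_1,Q_2$ act on $N$. They kill the image $\bar A$ of $A$, which is polynomial on the remaining generators of $A$. Let $\cO'\subset\cO$ be the set of elements not of the form $2^k-1$.

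Fix $j\leq2$ and write $d=d_j$. Subtracting a power of $2$ lowers $\alpha$ by at most one, and $n-d=(n+1)-2^{j+1}$. Hence
\begin{equation}\label{alpha}
\alpha(n-d)\geq\alpha(n)\qquad\text{for even }n>d.
\end{equation}
For odd $u>0$, define the \emph{chain} of $u$ to be the sequence $u_i=2^iu+d$, $i\geq0$. Then $u_{i+1}=2u_i-d$. Each $m\in\cO$ equals $u_i$ for a unique odd $u$ and a unique $i\geq1$, and in that case $p_{m-d}=y_u^{2^i}$.

\begin{lemma}\label{chains}
The numbers $\alpha(u_i)$ are nondecreasing in $i$. If $u=2^k-1$ and some term of its chain has $\alpha\geq4$, then the first such term is $u_{j+1}=2^{k+j+1}-1$. Every element of $\cO\setminus\cO'$ arises in this way.
\end{lemma}

\begin{proof}
The first claim is \eqref{alpha}. Let $u=2^k-1$. For $i\leq j$ we have $u_i=2^{i+k}+(d-2^i)$, so $\alpha(u_i)\leq j+1\leq3$. For $i>j$ we have $\alpha(u_i)=k+j+1$. The last claim follows from $2^l-1-d=2^{j+1}(2^{l-j-1}-1)$.
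\end{proof}

We compare $N$ with an auxiliary module, built in the manner of Tate's resolutions \cite{Tate}. Let $K$ be the tensor product of $\bar A$, an exterior algebra on classes $e_m$ of degree $m$ for $m\in\cO'$, and a divided power algebra on classes $t_m$ of degree $2m$ for $m\in\cO$. Set $e_m=0$ for $m\in\cO\setminus\cO'$; for such $m$ and $j\leq2$ we also have $p_{m-d_j}=0$ in $\bar A$. For $j\leq2$, define $\bar A$-linear derivations of $K$ by
\[
Q_je_m=p_{m-d_j},\qquad Q_j\gamma_k(t_m)=\gamma_{k-1}(t_m)\,\bigl(e_{2m-d_j}+p_{m-d_j}e_m\bigr).
\]
Here $2m-d_j\in\cO$ by \eqref{alpha}. Put $D=\sum_{j\leq2}v_jQ_j$. Then $(Dt_m)^2=0$, and
\[
D^2t_m=\sum_{i,j\leq2}v_iv_j\,p_{2m-d_i-d_j}+\Bigl(\sum_{j\leq2}v_jp_{m-d_j}\Bigr)^2=0 .
\]
So $D^2=0$, and $K$ is a module over the exterior algebra on $Q_0,Q_1,Q_2$.

The advantage of $K$ is that it has a second grading, by \emph{weight}. We give $\bar A$, $e_m$ and $\gamma_k(t_m)$ the weights $0$, $1$ and $2k$. Each $Q_j$ lowers weight by one.

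\begin{proposition}\label{margolis}
For $j\leq2$ and $W=K$ or $N$, the inclusion of $\bar A$ induces an isomorphism
\[
\bar A/(p_{m-d_j}:m\in\cO)\ \cong\ H(W;Q_j).
\]
\end{proposition}

\begin{proof}
Write $d=d_j$ and $Q=Q_j$, and let $J$ be the ideal in the statement.

Consider $K$ first. By Lemma \ref{chains}, the map $m\mapsto2m-d$ embeds $\cO$ in $\cO'$. Replace each generator $e_{2m-d}$ by $Qt_m$. This is a triangular change of exterior generators. The classes $\gamma_k(t_m)$ and $Qt_m$ then generate a tensor factor of $K$ with homology $\F_2$.

The other factor is the Koszul complex over $\bar A$ on the elements $p_{m-d}$, where $m\in\cO'$ is the first term of its chain that lies in $\cO$. By Lemma \ref{chains} these chains have $u\neq2^k-1$. So the elements $p_{m-d}$ are powers of distinct polynomial generators of $\bar A$, and they form a regular sequence. They generate $J$, because later terms of a chain give higher powers of the same generator, and the chains with $u=2^k-1$ give zero. This proves the claim for $K$.

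Now consider $N$. Let $n$ range over the even integers with $\alpha(n)\geq4$. Then $n-d\in\cO$ by \eqref{alpha}, and $n-d\in\cO'$ because $\alpha(2^k-1+d)\leq3$. By \eqref{Qy}, $Qy_n\equiv y_{n-d}$ modulo decomposables of $N$. Call the generators $y_{n-d}$ \emph{paired}. We get
\[
N=\F_2[y_n,Qy_n]\otimes N',
\]
where $N'$ is generated by the generators of $N$ whose index has $\alpha\leq3$, together with the unpaired $y_m$ for $m\in\cO'$.

Suppose that $y_m$ is unpaired, and write $m=u_i$. Then $2u_{i-1}=m+d$ has $\alpha\leq3$. By Lemma \ref{chains}, $m$ is the first term of its chain with $\alpha\geq4$, and $u\neq2^k-1$. Also $\alpha(u+d)=\alpha(u_0)\leq3$, so $y_u$ is not paired. Therefore the elements $Qy_m=y_u^{2^i}$, for unpaired $y_m$, are powers of distinct generators of the polynomial ring $N''=N'\cap\bar A$.

The ring $N'$ is free over $N''$ on the squarefree monomials in the unpaired $y_m$. So $(N',Q)$ is the Koszul complex of a regular sequence in $N''$. The homology of $\F_2[y_n,Qy_n]$ is $\F_2[y_n^2]$. Since $\bar A=\F_2[y_n^2,(Qy_n)^2]\otimes N''$, the map $\bar A\to H(N;Q)$ is onto. Its kernel is generated by the $(Qy_n)^2$ and by the $p_{m-d}$ with $y_m$ unpaired.

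This kernel contains $J$, since $p_{m-d}=Qy_m$. Conversely, $p_{n-d}^2=p_{(2n-d)-d}$ lies in $J$. Squaring \eqref{Qy} and using induction on $n$ gives $(Qy_n)^2\in J$.
\end{proof}

\subsection{From Margolis homology to $\Ext$}
For $h=0,1,2$ and $W=K$ or $N$, let $H_h(W)$ be the homology of $W[v_h,\dots,v_2]$ with differential $\sum_{j=h}^2v_jQ_j$. Put
\[
\bar G_h=\bar A[v_h,\dots,v_2]/(r_m:m\in\cO),
\]
where the other $v_j$ are set to zero in $r_m$. The $r_m$ are boundaries, so there is a map $\bar G_h\to H_h(W)$.

\begin{proposition}\label{small}
For $s\geq1$, the map $\bar G_h^s\to H_h^s(W)$ is an isomorphism, and multiplication by $v_h$ is injective on $\bar G_h^s$.
\end{proposition}

\begin{proof}
We first show that the map is an isomorphism after inverting $v_h$. Filter the localized complex by powers of $(v_{h+1},\dots,v_2)$. The filtration is finite in each bidegree, and the first page of its spectral sequence is
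\[
H(W;Q_h)[v_h^{\pm1},v_{h+1},\dots,v_2].
\]
By Proposition \ref{margolis}, $H(W;Q_h)$ has a basis represented by elements of $\bar A$, and these are cycles. So the spectral sequence collapses, and $H_h(W)[v_h^{-1}]$ is free over $\F_2[v_h^{\pm1},v_{h+1},\dots,v_2]$ on those elements. The same elements generate $\bar G_h[v_h^{-1}]$, by Proposition \ref{margolis} and the graded Nakayama lemma. This proves the localized statement.

Now use descending induction on $h$. The case $h=2$ is Proposition \ref{margolis}. For $h<2$, reduction modulo $v_h$ gives a long exact sequence
\[
H^s_{h+1}(W)\xrightarrow{\ \partial\ }H^s_h(W)\xrightarrow{\ v_h\ }H^{s+1}_h(W)\longrightarrow H^{s+1}_{h+1}(W)\xrightarrow{\ \partial\ }\cdots .
\]
For $s\geq1$, induction shows that $H^s_{h+1}(W)$ is spanned by polynomials with coefficients in $\bar A$. These lift to cycles, so $\partial=0$. Thus
\begin{equation}\label{ses}
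0\to H^s_h(W)\xrightarrow{\ v_h\ }H^{s+1}_h(W)\to\bar G^{s+1}_{h+1}\to0
\end{equation}
is exact for $s\geq1$.

The weight zero summand of $H_h(K)$ is $\bar G_h$. The other summands vanish when $v_h$ is inverted, so by \eqref{ses} they vanish for $s\geq1$. This proves the proposition for $K$, and shows that \eqref{ses} is also exact with $\bar G_h$ in place of $H_h(W)$.

Apply the snake lemma to the map from that sequence to the one for $N$. In degrees $s\geq1$, multiplication by $v_h$ is injective on both the kernel and the cokernel of $\bar G_h\to H_h(N)$. Both vanish when $v_h$ is inverted, so both are zero for $s\geq1$.
\end{proof}

We now restore the remaining generators. For $h=0,1$, let $\Ext_h$ be the homology of $M[v_h,v_{h+1},\dots]$ with differential $\sum_{j\geq h}v_jQ_j$. By change of rings, $\Ext_0$ and $\Ext_1$ are the Adams $E_2$-terms of $BP\wedge\MS$ and $BP/2\wedge\MS$. Put
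\[
G_h=A[v_h,v_{h+1},\dots]/(r_m:m\in\cO).
\]

\begin{proposition}\label{big}
For $h=0,1$ and $s\geq1$, the map $G_h^s\to\Ext_h^s$ is an isomorphism, and multiplication by $v_h$ is injective on $\Ext^s_h$.
\end{proposition}

\begin{proof}
Let $A_0\subset A$ be generated by the generators of $A$ whose index has the form $2^k-1$, and let $\mathfrak a$ be its augmentation ideal. The complex defining $\Ext_h$ consists of free $A_0$-modules.

Modulo $\mathfrak a$, the element $y_{d_j}$ for $j\geq3$ has square zero, and its differential is $r_{d_j}\equiv v_j$. Filter the reduced complex by powers of the ideal $(y_{d_j},v_j:j\geq3)$. The associated graded complex is the tensor product of $N[v_h,\dots,v_2]$ with the Koszul resolution of $\F_2$ over $\F_2[v_3,v_4,\dots]$. So the reduced complex has homology $H_h(N)$.

The $\mathfrak a$-adic spectral sequence converging to $\Ext_h$ therefore begins with $A_0\otimes H_h(N)$. By Proposition \ref{small}, all classes with $s\geq1$ are represented by cycles with coefficients in $A$. If $z$ has $s=0$, then $v_hz$ is a permanent cycle. A first nonzero differential on $z$ would thus be killed by $v_h$, which is impossible in degree $s=1$. So the spectral sequence collapses.

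For $s\geq1$ it follows that $\Ext_h^s$ has associated graded group $A_0\otimes\bar G_h^s$. Hence $v_h$ is injective on it, and $G_h^s\to\Ext_h^s$ is onto. Finally $G_h/\mathfrak aG_h=\bar G_h$, so in each internal degree the dimension of $G_h^s$ is at most that of $A_0\otimes\bar G_h^s$. The surjection is therefore bijective.
\end{proof}

\section{The complex bordism ring of $\MS$ in all degrees}\label{ring}

\subsection{Real cubical structures near the additive law}
Let $R_{BP}=BP_*\otimes_{MU_*}R$. By Lemma \ref{factor} and Theorem \ref{stong}, the map $R_{BP}\to BP_*\MS\to M$ induces a surjection $R_{BP}/IR_{BP}\to A$.

\begin{lemma}\label{order0}
This surjection is an isomorphism.
\end{lemma}

\begin{proof}
The source represents the cubical structures on $x+y$, over $\F_2$-algebras, which satisfy $f(x,y,x+y)=1$. Its indecomposables in degree $2n$ are thus dual to the space of additive cocycles of degree $n$ with $\varphi(x,y,x+y)=0$. We bound the dimension of that space by Theorem \ref{cocycles}.

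The dimension is at most one if $\alpha(n)\geq3$, or if $n\geq4$ is a power of $2$. It is zero for $n=1,2$. Suppose that $n=2^a+2^b$ with $a>b$. The possible exponents are $(2^{a-1},2^{a-1},2^b)$ and, when $b>0$, $(2^a,2^{b-1},2^{b-1})$. On setting $z=x+y$, each of the corresponding cocycles becomes $x^{2^a}y^{2^b}+x^{2^b}y^{2^a}$. So the dimension is one if $b>0$ and zero if $b=0$.

The source therefore needs at most one generator in each degree $2n$ with $\alpha(n-1)\geq2$, and no others. The ring $A$ is polynomial on generators in exactly these degrees.
\end{proof}

\begin{lemma}\label{order1}
For $m\in\cO$, the element $r_m$ vanishes in $IR_{BP}/I^2R_{BP}$.
\end{lemma}

\begin{proof}
The ring $H_*MU=\F_2[y_n^2]$ is obtained from $A$ by adjoining square roots and fourth roots of certain polynomial generators. Lift those generators to $R_{BP}$, and adjoin the corresponding roots. This gives an algebra $R'$ which is free over $R_{BP}$ on a basis containing $1$, and $R'/IR'=H_*MU$.

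Modulo $I$, the universal real cubical structure $f$ is $\delta g$ with $g=1+\sum b_i^2x^i$, and
\[
1+xg'(x)/g(x)=\sum_np_{2n}x^n.
\]
Lift $g$ to $1+xR'[[x]]$, and write $f=(1+\varphi)\,\delta g$. The coefficients of $\varphi$ lie in $IR'$.

From now on work modulo $I^2R'$. The formal group law is additive modulo $I$, and both $f$ and $\delta g$ are cubical structures. So each homogeneous part of $\varphi$ is an additive cocycle with coefficients in the $\F_2$-vector space $IR'/I^2R'$.

Put $\ell(x)=\sum_{j\geq0}v_jx^{2^j}$. Then $[2](x)\equiv\ell(x)$, and hence $\iota(x)\equiv x-\ell(x)$. In the notation of \eqref{chi},
\[
\epsilon(x)\equiv1+v_0+\frac{\ell(x)}x,\qquad\chi(x)\equiv1+\ell(x)\frac{g'(x)}{g(x)} .
\]
Define $r_m$ for all odd $m$ by the last expression in \eqref{rm}. Multiplying, we find
\[
\epsilon(x)\chi(x)\equiv1+v_0+\frac{\ell(x)}x\sum_np_{2n}x^n=1+\sum_{n\geq1}r_{2n+1}x^n .
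\]
By \eqref{chi}, the reality condition \eqref{real} now says that
\[
\varphi(x,y,x+y)\equiv\sum_{n\geq1}r_{2n+1}\bigl(x^n+y^n+(x+y)^n\bigr).
\]
Let $m=2n+1\in\cO$, so that $\alpha(n)\geq3$. The cocycle of degree $n$ in Theorem \ref{cocycles} vanishes at $z=x+y$, while $x^n+y^n+(x+y)^n\neq0$. Hence $r_m$ vanishes in $IR'/I^2R'$. By freeness it vanishes in $IR_{BP}/I^2R_{BP}$.
\end{proof}

\subsection{The calculation at $2$}

\begin{theorem}\label{BPthm}
Let $B=BP_*\MS$.
\begin{enumerate}
\item The map $R_{BP}\to B$ is injective, and the kernel of $B\to M$ is $IR_{BP}$. This ideal is torsion-free.
\item The $I$-adic associated graded ring of $R_{BP}$ is
\[
A[v_0,v_1,\dots]\Big/\Bigl(\,\sum_jv_j\,p_{m-2^{j+1}+1}\ :\ m\text{ odd},\ \alpha(m)\geq4\Bigr).
\]
\item The ring $B$ is the sum of $R_{BP}$ and its torsion ideal. The torsion ideal is killed by $I$, and it maps isomorphically onto $Q_0\bigl(\bigcap_{j\geq1}\ker Q_j\bigr)\subset M$.
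\item The ring $B$ is commutative and reduced, and $R_{BP}$ contains $IB$ and all squares.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $P_0=BP$ and $P_1=BP/2$, and put $R_0=R_{BP}$ and $R_1=R_{BP}/2$. The Adams spectral sequence of $P_h\wedge\MUs$ is concentrated in even stems, so it collapses. Hence the image of $G_h$ in $\Ext_h$ consists of permanent cycles. By Proposition \ref{big} this includes all classes with $s\geq1$. A first nonzero differential from the zero line would be killed by $v_h$, which the same proposition excludes. So the Adams spectral sequence of $P_h\wedge\MS$ collapses.

Lemmas \ref{order0} and \ref{order1} give a surjection $G_h\to\gr_IR_h$. The composite
\[
G_h\longrightarrow\gr_IR_h\longrightarrow E_\infty=\Ext_h
\]
is the inclusion of $A$ for $s=0$, and is an isomorphism for $s\geq1$. So its first map is an isomorphism, which proves (2), and its second map is injective. The $I$-adic filtration of $R_h$ is separated, so $R_h\to\pi_*(P_h\wedge\MS)$ is injective.

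Let $F^1B$ be the kernel of $B\to M$. The inclusion $IR_{BP}\subseteq F^1B$ is an isomorphism on associated graded groups. By convergence of the Adams spectral sequence it is onto after $2$-completion. Both sides are finitely generated over $\Z_{(2)}$ in each degree, so they are equal. The group $F^1B$ is torsion-free because $v_0$ is injective in positive filtration. This proves (1).

If $z\in B$, then $2z$ lies in $F^1B\subset R_{BP}$ and maps to zero in $\pi_*(P_1\wedge\MS)$. By injectivity for $h=1$, we have $2z=2a$ for some $a\in R_{BP}$. So $z-a$ is torsion.

The torsion ideal meets $F^1B$ trivially. It therefore embeds in $M$ and is killed by $I$. In particular it is the image of the Bockstein $\pi_{*+1}(P_1\wedge\MS)\to B$, which covers $Q_0$ on $M$. By the collapse, the image of $\pi_*(P_1\wedge\MS)$ in $M$ is $\bigcap_{j\geq1}\ker Q_j$. This proves (3).

It follows that $B$ embeds in $(B\otimes\Q)\times M$, a product of two polynomial rings. Finally $IB\subseteq F^1B$, and every square in $M$ lies in $A$. So $IB$ and the squares of $B$ lie in $R_{BP}+F^1B=R_{BP}$.
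\end{proof}

\subsection{The integral statement}

\begin{theorem}\label{MUthm}
The map $R\to MU_*(\MS)$ of Lemma \ref{factor} has all the properties stated in Theorem \ref{A}.
\end{theorem}

\begin{proof}
By $2$-typicalization, the $2$-localization of this map is obtained from $R_{BP}\to BP_*\MS$ by adjoining the same polynomial generators to both sides. So the $2$-local assertions follow from Theorem \ref{BPthm}. In particular the map is rationally injective. It remains to prove that it is an isomorphism after inverting $2$.

Complexification followed by realification gives $\BS\to\BUs\to\BS$. This composite is multiplication by $2$, so it is an equivalence after inverting $2$. Hence $H_*(\MUs;\Z[1/2])\to H_*(\MS;\Z[1/2])$ is split surjective. Comparing Atiyah--Hirzebruch spectral sequences shows that our map is onto after inverting $2$.

For injectivity it suffices to show that $R[1/2]$ is torsion-free. For a cubical structure $f$, put
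\[
\bar f(x,y,z)=f(\iota x,\iota y,\iota z),\qquad\rho_f(x,y)=f\bigl(x,y,\iota(x+_Fy)\bigr).
\]
Then
\begin{equation}\label{rho}
\rho_{\bar f}=\rho_f^{-1},\qquad\frac{\bar f(x,y,z)}{f(x,y,z)}=\frac{\rho_f(x+_Fy,z)}{\rho_f(x,z)\,\rho_f(y,z)} .
\end{equation}
Indeed, these identities follow from \eqref{chi} when $f=\delta g$. They therefore hold for the universal $f$, because $C$ embeds in $MU_*MU$.

Over a $\Z[1/2]$-algebra, the canonical strict isomorphism $(x-\iota(x))/2$ lets us assume that $\iota(x)=-x$. Reality then means $\rho_f=1$. By \eqref{rho}, the operation $f\mapsto(f\bar f)^{1/2}$ is a natural retraction of the set of cubical structures onto the set of real ones. So $R[1/2]$ is a retract of the torsion-free ring $C[1/2]$.
\end{proof}

\begin{corollary}\label{landweber}
If $E$ is Landweber exact and $IE_*=E_*$, then $E_*\MS\cong E_*\otimes_{MU_*}R$. If in addition there is a ring map $\MS\to E$, then $E_*\BS$ represents the cubical structures with $\rho_f=1$.
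\end{corollary}

\begin{proof}
The functor $E_*\otimes_{MU_*}(-)$ is exact on comodules. It kills $MU_*(\MS)/R$, since $I$ does. This gives the first claim. A ring map $\MS\to E$ provides a real cubical structure $f_0$ over $E_*$, and a multiplicative Thom isomorphism $E_*\MS\cong E_*\BS$. Division by $f_0$ identifies the real cubical structures with those satisfying $\rho_f=1$.
\end{proof}

\section{String cobordism, up to uniform $F$-isomorphism}\label{descent}

\subsection{The stabilizer of the additive law}
Fix a prime $p$. The pair $(x+y,1)$ is a formal group law with a real cubical structure over $\F_p$. Its transform by the universal strict isomorphism $x+\sum a_nx^{n+1}$ is classified by a map $\theta:R\to\F_p[a_1,a_2,\dots]$.

\begin{lemma}\label{stab}
The image of $\theta$ contains an element congruent to $a_n$ modulo decomposables, unless $(p,n)$ is $(2,1)$, $(2,3)$ or $(3,2)$. The target of $\theta$ is a finite module over its image.
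\end{lemma}

\begin{proof}
Modulo decomposables, the coefficients of degree $2n$ of the transformed formal group law are $\pm\binom{n+1}ia_n$ for $0<i\leq n$. Those of the transformed cubical structure are $\pm\frac{n!}{i!\,j!\,k!}a_n$, where $i,j,k>0$ and $i+j+k=n$. One of the former is nonzero unless $n=p^l-1$. One of the latter is nonzero when the digits of $n$ in base $p$ have sum at least $3$. This proves the first claim.

The quotient of $\F_p[a_1,a_2,\dots]$ by the positive-degree part of the image is therefore finitely generated. A point of it over a field is a series $xg(x)$ which preserves $x+y$ and has $\delta g=1$. Then $h(x,z)=g(x+z)/(g(x)g(z))$ is multiplicative in $x$. So $h(x,z)^p=h(px,z)=1$, and $h=1$. The same argument now gives $g=1$. The quotient thus has only one point, so it is finite-dimensional. The graded Nakayama lemma finishes the proof.
\end{proof}

The next lemma follows the method of Hovey and Ravenel \cite{HR}.

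\begin{lemma}\label{finite}
There is a finite $p$-local spectrum $X$, with one $0$-cell and all other cells in positive even dimensions, such that $\pi_*(\MUs\wedge X)$ is concentrated in even degrees. For $p\geq5$ one may take $X=S^0$.
\end{lemma}

\begin{proof}
Let $P_*=\F_p[t_1,t_2,\dots]$ be the even part of the dual Steenrod algebra, with $t_i=\xi_i$ for odd $p$ and $t_i=\xi_i^2$ for $p=2$. The Thom class gives a map of $P_*$-comodule algebras $H=H_*(\MUs;\F_p)\to P_*$. It classifies the cubical structure $\delta g$ with $g=1+\sum t_ix^{p^i-1}$. Let $P'$ be its image, and let $Q$ be the quotient Hopf algebra of $P_*$ by the positive-degree elements of $P'$.

As in Lemma \ref{stab}, $P'$ contains $t_i$ modulo decomposables whenever $i(p-1)\geq3$. For $p\geq5$ this gives $Q=\F_p$. For $p=3$, the coefficient of $x^4yz$ in $\delta g$ is $\pm10t_1^3$. For $p=2$, the elements $y_1^8$ and $y_3^4$ of $A$ map to $t_1^4$ and $t_2^2+t_1^6$. The higher $t_i$ then vanish in $Q$ for degree reasons. So $Q$ is a quotient of
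\[
\F_3[t_1]/(t_1^3)\quad(p=3),\qquad\F_2[t_1,t_2]/(t_1^4,t_2^2)\quad(p=2).
\]
At $3$ let $X$ be the $8$-skeleton of $BP$. At $2$ let $X$ be the eight-cell complex $DA(1)$ of Hopkins and Mahowald (see \cite{Ma1}). In each case $H_*(X;\F_p)$ is cofree over the displayed Hopf algebra, and hence over $Q$.

The ring $P_*$ is free over its connected comodule subalgebra $P'$, so every $P'$-module in $P_*$-comodules has the form $P_*\Box_QW$ \cite{Tak}. Filter $H$ by the powers of the kernel of $H\to P'$. Each layer is such a module. Its tensor product with $H_*(X;\F_p)$ is $P_*\Box_Q(W\otimes H_*(X;\F_p))$, which is cofree over $P_*$. The filtration is finite in each degree, so $H_*(\MUs\wedge X;\F_p)$ is a sum of even suspensions of $P_*$. Its Adams $E_2$-term therefore lies in even stems.
\end{proof}

\subsection{Descent from complex bordism}
The passage from Lemma \ref{finite} to an $F$-isomorphism is an instance of descent up to nilpotence, as in \cite{Ma2}.

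\begin{theorem}\label{fiso}
For each prime $p$ there is a power $q$ of $p$ such that the $p$-localized Hurewicz map $(\Om)_{(p)}\to\Lambda'_{(p)}$ has the following properties.
\begin{enumerate}
\item Any product of $q$ elements of its kernel is zero.
\item Its image contains the $q$th power of every homogeneous element.
\item Its kernel and cokernel are killed by $q$.
\end{enumerate}
For $p\geq5$ one may take $q=1$. The subring $\Lambda$ of $\Lambda'$ contains $2\Lambda'$ and all squares. Consequently both maps in \eqref{zigzag} are uniform $F$-isomorphisms modulo $p$, and are isomorphisms after inverting $6$.
\end{theorem}

\begin{proof}
Work $p$-locally, with $X$ as in Lemma \ref{finite}. Since $MU$ has even cells, the unit $S^0\to\MUs\wedge X$ extends over $MU$. Hence $\MS\to\MS\wedge X$ factors through $\MS\wedge MU$, as a map of $\MS$-modules.

Write $J_Y$ for the fiber of a unit map $S^0\to Y$. It follows that $\MS\wedge J_{MU}\to\MS$ factors through $\MS\wedge J_X$. The map $J_X\to S^0$ has finite source and is null after smashing with $MU$. By the nilpotence theorem \cite{DHS}, its $n$th smash power is null for some $n$. Taking smash powers over $\MS$, we conclude that
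\[
\MS\wedge J_{MU}^{\wedge n}\longrightarrow\MS
\]
is null. So the Adams--Novikov spectral sequence of $\MS$ has no differentials of length greater than $n$, and homotopy classes of filtration at least $n$ vanish. The kernel of the Hurewicz map consists of the classes of positive filtration. This proves (1) for any $q\geq n$.

There is a map $X\to S^0$ of some degree $p^a$ on the bottom cell, because $X$ is finite and its bottom cell splits off rationally. So multiplication by $p^a$ on $\MS$ factors through $\MS\wedge MU$, and $p^a$ kills $E_2^{s}$ for $s>0$. The zero line is $\Lambda'_{(p)}$. By the Leibniz rule, if a homogeneous element of the zero line survives to $E_r$, then its $p^a$th power survives to $E_{r+1}$. Thus (2) and (3) hold when $p^{an}$ divides $q$. For $p\geq5$ we may take $n=1$ and $a=0$.

The inclusion $R\subseteq MU_*(\MS)$ is a map of comodules, so $\Lambda=R\cap\Lambda'$. By Theorem \ref{A} it contains $2\Lambda'$ and all squares.

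It remains to reduce modulo $p$. Suppose that a homogeneous $x\in(\Om)_{(p)}$ maps to $py$. Choose $w$ mapping to $y^q$. Then $(x^q-p^qw)^q=0$, so $x^{q^2}$ is divisible by $p$. Similarly, if $x\in\Lambda$ equals $2y$ with $y\in\Lambda'$, then $x^2=4y^2\in2\Lambda$. For odd $p$ we have $\Lambda/p=\Lambda'/p$. The $p$th power map is additive on graded-commutative $\F_p$-algebras, so the bounds obtained for homogeneous elements hold for all elements.
\end{proof}

\subsection{Prime ideals and genera}

\begin{corollary}\label{genera}
The maps \eqref{zigzag} induce a homeomorphism $\Spec\Om\cong\Spec\Lambda$. For an algebraically closed field $k$, they induce a bijection between ring homomorphisms $\Om\to k$ and strict isomorphism classes of pairs $(F,f)$ over $k$ with $f$ real. In characteristic $2$, such an $F$ has height $1$, $2$ or $\infty$.
\end{corollary}

\begin{proof}
By Theorem \ref{fiso}, both maps in \eqref{zigzag} are integral. They are rational isomorphisms and are $F$-isomorphisms modulo each prime, so they are bijective on $k$-valued points for every algebraically closed $k$. They therefore induce closed continuous bijections on spectra.

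We next identify the $k$-valued points of $\Lambda$. Localize at the characteristic $p$ of $k$, or at any prime if the characteristic is zero. For each nonexceptional $n$ in Lemma \ref{stab}, choose an element of $R_{2n}$ whose image under $\theta$ is $a_n$ modulo decomposables. The quotient of $\F_p[a_1,a_2,\dots]$ by these images is polynomial on at most two variables, and it is finite over the image of $R$. Choose further homogeneous elements of $R$ mapping to a system of parameters of this quotient. Call all the chosen elements $z_i$. Then $\F_p[a_1,a_2,\dots]$ is finite and free over the polynomial ring on the $\theta(z_i)$.

Let $\eta:R\to R[a_1,a_2,\dots]$ be the coaction. It reduces to $\theta$ modulo the graded maximal ideal of $R$. By the graded Nakayama lemma, $R[a_1,a_2,\dots]$ is finite and free over the polynomial $R$-algebra on the $\eta(z_i)$. So $R[a_1,a_2,\dots]/(\eta z_i)$ is a free $R$-module of finite positive rank. This says that $U=\Spec R/(z_i)$ is a finite locally free cover of the stack of pairs $(F,f)$ and strict isomorphisms.

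The induced groupoid on $U$ is thus affine and finite locally free. Its ring of invariants is $\Lambda_{(p)}$, and its orbits over $k$ are the strict isomorphism classes of pairs over $k$. For any such groupoid, the $k$-valued points of the ring of invariants are exactly the orbits over $k$ \cite{Stacks}. This gives the bijection.

Finally, the relations $r_{d_j}$ for $j\geq3$ in Theorem \ref{BPthm}(2) show that the ideal generated by $I$ in $R_{BP}/(2,v_1,v_2)$ equals its own square. It is positively graded, so it is zero. A formal group law of height greater than $2$ in characteristic $2$ which admits a real cubical structure therefore has infinite height.
\end{proof}

\end{document}
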